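\documentclass[10pt, reqno]{amsart}
\usepackage{amssymb,amsmath,amsthm,mathrsfs}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}

\numberwithin{equation}{section}

\newtheorem{theorem}{Theorem}[section]
\newtheorem*{theorem*}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}

\newcommand{\intbar}{-\mkern-19mu \int}
\newcommand{\bp}[1]{{}^\partial\mkern-3mu #1}
\newcommand{\sflow}{\operatorname{sf}}
\newcommand{\Sf}{\operatorname{Sf}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\Tr}{\operatorname{Tr}}
\newcommand{\btr}{{}^{\mathrm b}\mathrm{Tr}}
\newcommand{\Ch}{\mathrm{Ch}}
\newcommand{\ahat}{\hat A}
\newcommand{\dist}{\operatorname{dist}}
\newcommand{\R}{\mathbb R}
\newcommand{\Sch}{\mathscr S}

\begin{document}

\title{A Short Proof of the Odd Dimensional Getzler--Wu Theorem}
\author{Claude}
\date{Autonomous unpublished manuscript}

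\begin{abstract}
We give a short proof of Xie's spectral flow formula for odd dimensional spin manifolds with boundary. A single finite propagation estimate takes the place of the entire $b$-JLO cochain and of the $b$-eta invariants. The proof also doubles the constant allowed in the almost flatness hypothesis.
\end{abstract}

\maketitle

\section*{Introduction}

The higher Atiyah--Patodi--Singer index theorem of Getzler \cite{G93b} and Wu \cite{Wu93} has an odd dimensional counterpart, due to Xie \cite{Xie13}. The purpose of this paper is to prove it by a more elementary argument.

Let $N$ be a compact spin manifold of odd dimension with an exact $b$-metric. Write $D$ for its Dirac operator, $\bp D$ for the induced operator on $\partial N$, and $\eta^\bullet(\bp D)$ for the higher eta cochain. A unitary $g\in U_l(C^\infty(N))$ has Chern characters $\Ch_\bullet(g)$ in cyclic homology and $\Ch^{\mathrm{dR}}_\bullet(g)$ in de Rham cohomology. All conventions are fixed in Section \ref{sec:pre}.

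\begin{theorem*}
Suppose that $\bp D$ is invertible, and let $\lambda$ be the smallest eigenvalue of $|\bp D|$. If $\|[\bp D,\bp g]\|<2\lambda$, then the path $D_u=(1-u)D+ug^{-1}Dg$, $0\le u\le 1$, consists of Fredholm operators, and its spectral flow is
\begin{equation}\label{eq:main}
\sflow(D,g^{-1}Dg)=\ \intbar_N\ahat(N)\wedge\Ch^{\mathrm{dR}}_\bullet(g)+\big\langle\eta^\bullet(\bp D),\Ch_\bullet(\bp g)\big\rangle .
\end{equation}
\end{theorem*}

Xie's theorem is the case $\|[\bp D,\bp g]\|<\lambda$. He deduces from it that the last term agrees modulo $\mathbb Z$ with the eta invariant of Dai and Zhang \cite{DZ06}. His proof constructs a $b$-version of the JLO cochain \cite{JLO88} and shows that it is entire, using estimates of Lesch, Moscovici and Pflaum \cite{LMP12}. Its transgression is taken from \cite{G93b} and its small time limit from \cite{LMP12}. Its large time limit is found by varying truncated $b$-eta invariants and then applying Stokes' theorem to a two-parameter superconnection.

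We keep the idea of interpolating between small and large times, but use none of these steps. After a deformation to product data on the end, we consider
\[
L_s=\begin{pmatrix}D&sg^{-1}\\ sg&-D\end{pmatrix},\qquad
\mu(h)=\int_0^\infty\btr\big(\dot L_s\,h(L_s)\big)\,ds,\qquad
f_t(a)=\frac t{\sqrt\pi}\,e^{-t^2a^2}.
\]
The basic estimate, Lemma \ref{lem:key}, says that $\mu$ is continuous on even Schwartz functions. It gives both limits of $I(t)=\mu(f_t)$. As $t\to0$, the Fourier transform of $f_t$ concentrates at the origin, so finite propagation speed moves the computation to a closed manifold. As $t\to\infty$, the function $f_t$ itself concentrates at the origin, where the spectrum is discrete, so we only have to count eigenvalues. Finally, $I'(t)$ is the $b$-trace of two commutators, and it expands into the integrand of the eta cochain. The only index theory we quote is the local formula for the JLO cocycle of a closed manifold.

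The ingredients have the following origins. Doubling $D$ and integrating over $s$ to produce $\Ch_\bullet(g)$ is Getzler's device \cite{G93a}, which Xie also uses. Up to scaling, $L_s$ is the odd spectral localizer, and Section \ref{sec:sf} is a variant of the spectral flow argument of Loring and Schulz-Baldes \cite{LS19}; see also \cite{vdD26}. The functional $\mu$ is modelled on the Birman--Solomyak formula for the spectral shift function \cite{BS75}, whose relation to spectral flow is studied in \cite{ACS07}. The finite propagation method is that of Cheeger, Gromov and Taylor \cite{CGT82}. The commutator formula \eqref{eq:defect}, which we reprove in the case needed, is Melrose's \cite{Mel93}. The resulting boundary integrand is of Bismut--Freed type \cite{BF86}, and a similar one for the linear path appears in \cite{DZ12}.

Section \ref{sec:pre} collects definitions and standard facts. Section \ref{sec:heat} contains the basic estimate, the small time limit and the derivative of $I$. In Section \ref{sec:main} we prove the theorem, assuming the large time limit, which is computed in Sections \ref{sec:sf} and \ref{sec:large}.

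\section{Preliminaries}\label{sec:pre}

\subsection{Manifolds with Boundary and Dirac Operators}
Let $m=\dim N$ and $Y=\partial N$, and let $X$ be the interior of $N$. Near $Y$ an exact $b$-metric has the form $w=(dr/r)^2+w'$, where $r$ is a boundary defining function and the smooth tensor $w'$ restricts to a metric $w_Y$ on $Y$. In the coordinate $x=-\log r$, which tends to $+\infty$ on the end, we have $w=dx^2+w_Y+O(e^{-x})$ and $g=\bp g+O(e^{-x})$. Here and below $O(e^{-x})$ applies to all derivatives as well. We usually write $g$ for $\bp g$.

Clifford multiplication satisfies $c(e)^2=-|e|^2$, and $i^{(m+1)/2}c(e_1)\cdots c(e_m)=1$ for an oriented orthonormal frame. Put $A=\bp D$ and $\gamma=ic(dx)$. Then $\gamma$ is the chirality operator of $Y$, it anticommutes with $A$, and $D$ is asymptotic to $-i\gamma\partial_x+A$.

We use the usual Fredholm criterion \cite{Mel93}. Suppose a self-adjoint Dirac type operator is asymptotic to $-i\Gamma\partial_x+T$, where $\Gamma$ is a self-adjoint involution anticommuting with $T$ and $T^2\geq\delta^2>0$. Then it has no essential spectrum in $(-\delta,\delta)$.

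Throughout, $\beta=\|[A,g]\|=\|[A,g^{-1}]\|<2\lambda$. The boundary operator of $D_u$ is $A_u=A+ug^{-1}[A,g]$. Both $A_0$ and $A_1=g^{-1}Ag$ have spectral gap $\lambda$, so
\begin{equation}\label{eq:gap}
A_v^2\geq(\lambda-v\beta)^2>0,\qquad A_{1-v}^2\geq(\lambda-v\beta)^2\qquad(0\le v\le\tfrac12).
\end{equation}
Hence every $D_u$ is Fredholm. Spectral flow is the net number of eigenvalues that pass from negative to nonnegative values; see \cite{BLP05} for its additivity and homotopy invariance.

\subsection{Heat Operators on Closed Manifolds}
For the Dirac operator $Q$ of a closed spin manifold $Z$, put
\[
\langle K_0,\dots,K_n\rangle_t=\int_{\Delta^n}\Tr\big(K_0e^{-\tau_0t^2Q^2}\cdots K_ne^{-\tau_nt^2Q^2}\big)\,d\tau .
\]
Matrix coefficients are allowed, and are included in the trace. For bounded $K_i$ and $0<\epsilon<1$, H\"older's inequality gives (cf. \cite[Lemma 2.1]{GS89})
\begin{align}
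|\langle K_0,\dots,K_n\rangle_t|&\le\frac1{n!}\Tr(e^{-t^2Q^2})\prod\|K_i\|,\label{eq:H1}\\
|\langle K_0,\dots,K_j,Q,K_{j+1},\dots,K_n\rangle_t|&\le\frac{2}{\sqrt\epsilon\,t\,n!}\Tr(e^{-(1-\epsilon)t^2Q^2})\prod\|K_i\|.\label{eq:H2}
\end{align}
The second bound uses $\|Qe^{-\epsilon\tau t^2Q^2}\|\le(\epsilon\tau)^{-1/2}t^{-1}$ and $\int_{\Delta^{n+1}}\tau_0^{-1/2}d\tau\le2/n!$.

The local index formula for the JLO cocycle \cite{BlF90,LMP12} (see also \cite{Pon03}) states that, for smooth $a_i$ and with $\dim Z$ and $n$ odd,
\begin{equation}\label{eq:local}
\lim_{t\to0}t^n\langle a_0,[Q,a_1],\dots,[Q,a_n]\rangle_t=\frac{\sqrt\pi}{n!\,(2\pi i)^{(n+1)/2}}\int_Z\ahat(Z)\wedge\tr(a_0\,da_1\cdots da_n).
\end{equation}
If $\dim Z$ and $n$ are even, the same holds with $\gamma a_0$ in place of $a_0$ on the left, where $\gamma$ is the chirality, and with the constant $1/(n!\,(2\pi i)^{n/2})$ on the right.

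\subsection{Chern Characters and the Eta Cochain}\label{sec:eta}
For $n=2k+1$, let $\mathbf g_n=(g^{-1},g,\dots,g^{-1},g)$ and $\bar{\mathbf g}_n=(g,g^{-1},\dots,g,g^{-1})$, each with $n+1$ entries. Then
\[
\Ch_\bullet(g)=\sum_kk!\,\Tr\mathbf g_{2k+1},\qquad
\Ch^{\mathrm{dR}}_\bullet(g)=\sum_k\frac{k!}{(2\pi i)^{k+1}(2k+1)!}\tr(g^{-1}dg)^{2k+1}.
\]
On $Y$, for odd $n$, define
\begin{align*}
J_t^{n+1}(a_0,\dots,a_{n+1})&=t^{n+1}\langle\gamma a_0,[A,a_1],\dots,[A,a_{n+1}]\rangle_t,\\
\theta^n_t(a_0,\dots,a_n)&=t^n\sum_{j=0}^n(-1)^j\langle\gamma a_0,[A,a_1],\dots,[A,a_j],A,[A,a_{j+1}],\dots,[A,a_n]\rangle_t .
\end{align*}
They satisfy the standard transgression formula \cite{GS89}
\begin{equation}\label{eq:trans}
\partial_tJ^{n+1}_t=-b\,\theta^n_t-B\,\theta_t^{n+2},
\end{equation}
where $b$ and $B$ are the operators of the normalized cyclic complex. The eta cochain is
\begin{equation}\label{eq:eta}
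\eta^{2k+1}(A)=\int_0^\infty\eta_t^{2k+1}dt,\qquad \eta_t^{2k+1}=\frac{(-1)^{k+1}}{2\pi i}\,\theta^{2k+1}_t .
\end{equation}
This is the formula of \cite[Section 3]{Xie13} with its Clifford supertrace written out. In our sign conventions that supertrace is $\frac1{2\pi}\Tr(c(\nu)\,\cdot\,)$, where $\nu=-dx$ is the inward conormal.

We evaluate the pairing as
\begin{equation}\label{eq:pairing}
\langle\eta^\bullet(A),\Ch_\bullet(g)\rangle=\lim_{\varepsilon\to0}\int_\varepsilon^\infty\langle\eta_t^\bullet,\Ch_\bullet(g)\rangle\,dt .
\end{equation}
The existence of this limit will be part of the proof. By Lemma \ref{lem:conv}, the cutoff matters only for the finitely many degrees $n<m$, so \eqref{eq:pairing} agrees with pairing the components \eqref{eq:eta} one at a time and summing.

\subsection{Reduction to a Product End}
Deform $(w,g)$ through pairs $(w_v,g_v)$, $0\le v\le1$, with the same boundary values, to a pair equal to $(dx^2+w_Y,\bp g)$ for large $x$. To do so, interpolate the metrics linearly and put $g_v(r,y)=g((1-v\psi(r))r,y)$, where $0\le\psi\le1$ is supported in the collar and equals $1$ near $r=0$.

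Identify the spinor bundles as in \cite{BG92}, and the $L^2$ spaces by rescaling. The operators $D_u$ then form a continuous two-parameter family $H^1\to L^2$, which is Fredholm by \eqref{eq:gap}. Its sides $u=0$ and $u=1$ are unitarily equivalent, so $\sflow(D,g^{-1}Dg)$ does not depend on $v$.

The forms $\ahat\wedge\Ch_\bullet^{\mathrm{dR}}(g_v)$ are restrictions of a closed form on $[0,1]\times X$, which is pulled back from $Y$ up to $O(e^{-x})$. Since $\dim Y=m-1$, its component of degree $m$ is $O(e^{-x})$. Thus the regularized integral in \eqref{eq:main} is an ordinary convergent integral, and by Stokes' theorem it does not depend on $v$ either.

From now on we may therefore assume that $X$ is the union of a compact piece and $[0,\infty)_x\times Y$, with $w$ a product and $g$ independent of $x$ on the cylinder. We set $x=0$ on the compact piece.

\section{The Heat Integral on a Cylindrical End}\label{sec:heat}

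Put
\[
\sigma=\begin{pmatrix}1&0\\0&-1\end{pmatrix},\qquad p=\begin{pmatrix}0&g^{-1}\\g&0\end{pmatrix},\qquad W=\sigma[D,p]=\begin{pmatrix}0&[D,g^{-1}]\\-[D,g]&0\end{pmatrix},
\]
and $L_s=\sigma D+sp$ for $s\geq0$. On the end, $L_s=-i\Gamma\partial_x+T_s$, where $T_s=\sigma A+sp$ and $\Gamma=\sigma\gamma$. The involution $\Gamma$ anticommutes with $p$ and with $T_s$, and
\begin{equation}\label{eq:square}
L_s^2=D^2+s^2+sW,\qquad T_s^2=A^2+s^2+sW\geq\lambda^2-\beta^2/4>0 .
\end{equation}
Let $L_s^{\mathrm{cyl}}=-i\Gamma\partial_x+T_s$ on $\R\times Y$. The Fourier transform in $x$ turns it into $L_s(\xi)=\xi\Gamma+T_s$, whose square is $\xi^2+T_s^2$.

Let $Z$ be the closed double of $\{x\le4\}$, with $g$ extended by reflection, and let $L_s^Z$ be the corresponding operator.

\subsection{The Basic Estimate}
Let $\Sch$ be the Schwartz space of $\R$. Fix an even $\phi\in C_c^\infty(-1,1)$ that equals $1$ on $[-\frac12,\frac12]$.

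\begin{lemma}\label{lem:key}
Let $h\in\Sch$. Suppose that either $P=p$ and $h$ is even, or $P=1$ and $h$ is odd. Put $k_s(z)=\tr\big(Ph(L_s)\big)(z,z)$.
\begin{enumerate}
\item If $\hat h$ is supported in $(-x(z),x(z))$, then $k_s(z)=0$.
\item There is a continuous seminorm $q$ on $\Sch$ such that
\[ |k_s(z)|\le(1+s)^{-2}(1+x(z))^{-2}q(h)\qquad(s\geq0,\ z\in X).\]
The same holds for $L_s^Z$, without the factor involving $x$.
\end{enumerate}
Moreover, for fixed $s$ and any $h\in\Sch$, the difference of the kernels of $h(L_s)$ and $h(L_s^{\mathrm{cyl}})$ at $(z,z')$ tends to $0$ as $x(z),x(z')\to\infty$.
\end{lemma}

\begin{proof}
We have $h(L_s)=\frac1{2\pi}\int\hat h(\omega)e^{i\omega L_s}d\omega$, and $e^{i\omega L_s}$ propagates with unit speed. So in (1) we may replace $L_s$ by $L_s^{\mathrm{cyl}}$, and
\[
k_s(x,y)=\frac1{2\pi}\int\tr\big(Ph(L_s(\xi))\big)(y,y)\,d\xi .
\]
Conjugation by $\Gamma$ takes $Ph(L_s(\xi))$ to $-Ph(L_s(-\xi))$. The integrand is therefore odd in $\xi$, which proves (1).

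For (2), the elliptic estimate for $D$ gives $\|u\|_{H^{j+1}}\le C_j(\|L_su\|_{H^j}+(1+s)\|u\|_{H^j})$. Iterating and using the Sobolev embedding, we obtain, for every $h\in\Sch$,
\begin{equation}\label{eq:sob}
|h(L_s)(z,z')|\le C(1+s)^{2m}\sup_a\,(1+a^2)^m|h(a)| .
\end{equation}
This holds also on $Z$ and on the cylinder. We improve it by two cutoffs, both of which preserve the parity of $h$.

If $x=x(z)\geq1$, then by (1) we may replace $\hat h(\omega)$ by $(1-\phi(\omega/x))\hat h(\omega)$ without changing $k_s(z)$. Each seminorm of the new function is at most $x^{-2}$ times a seminorm of $h$. Hence $|k_s(z)|\le(1+s)^{2m}(1+x(z))^{-2}q_0(h)$ for some seminorm $q_0$.

If $s\geq\max(1,2\|W\|)$, then $|L_s|\geq s/2$ by \eqref{eq:square}. So we may replace $h(a)$ by $(1-\phi(2a/s))h(a)$ without changing $h(L_s)$. The seminorm $q_0$ of this function is at most $s^{-2m-2}$ times a seminorm of $h$. This proves (2).

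The last assertion follows from the first cutoff, finite propagation and \eqref{eq:sob}.
\end{proof}

For these operators the $b$-trace is thus the absolutely convergent integral $\btr(Ph(L_s))=\int_Xk_s(z)\,dz$. Furthermore,
\[
\mu(h)=\int_0^\infty\btr\big(p\,h(L_s)\big)\,ds
\]
is a continuous functional on the even functions in $\Sch$. We define
\[
I(t)=\mu(f_t),\qquad f_t(a)=\frac t{\sqrt\pi}e^{-t^2a^2}.
\]
Since $t\mapsto f_t$ is smooth with values in $\Sch$, the function $I$ is smooth on $(0,\infty)$.

\subsection{Small Time Limit}
Two elementary identities will be used here and again in Section \ref{sec:main}. For $n=2k+1$,
\begin{gather}
t\int_0^\infty(-t^2s)^ne^{-t^2s^2}ds=-\frac{k!}2\,t^n,\label{eq:gauss}\\
pW^n=(-1)^{k+1}\begin{pmatrix}g^{-1}[D,g][D,g^{-1}]\cdots[D,g]&0\\0&-g[D,g^{-1}][D,g]\cdots[D,g^{-1}]\end{pmatrix}.\label{eq:blocks}
\end{gather}
For even $n$ the matrix $pW^n$ is off-diagonal. This block pattern is unchanged when functions of $D$ are inserted between the factors.

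\begin{proposition}\label{prop:small}
$\displaystyle\lim_{t\to0}I(t)=\int_X\ahat(X)\wedge\Ch_\bullet^{\mathrm{dR}}(g)$.
\end{proposition}

\begin{proof}
Define $h_t$ by $\hat h_t=\phi\hat f_t$. Since $\hat f_t(\omega)=e^{-\omega^2/4t^2}$, we have $f_t-h_t\to0$ in $\Sch$ as $t\to0$. Choose $\chi\in C_c^\infty(\{x<2\})$ equal to $1$ on $\{x\le1\}$. By Lemma \ref{lem:key}(1) and finite propagation, $\btr(p\,h_t(L_s))=\Tr(\chi p\,h_t(L^Z_s))$. Applying Lemma \ref{lem:key}(2) on $X$ and on $Z$, we get
\[
I(t)=\int_0^\infty\Tr\big(\chi p\,f_t(L_s^Z)\big)\,ds+o(1).
\]
On $Z$, expand $e^{-t^2(D^2+sW)}$ by Duhamel's formula and integrate term by term, as \eqref{eq:H1} allows. By \eqref{eq:gauss} and \eqref{eq:blocks}, with $n=2k+1$, the integral equals
\[
\sum_k\frac{(-1)^kk!\,t^n}{2\sqrt\pi}\Big(\langle\chi g^{-1},[D,g],\dots,[D,g]\rangle_t-\langle\chi g,[D,g^{-1}],\dots,[D,g^{-1}]\rangle_t\Big).
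\]
Since $\Tr e^{-t^2D^2}=O(t^{-m})$, the terms with $n>m$ sum to $O(t)$ by \eqref{eq:H1}. To the others we apply \eqref{eq:local}, noting that
\[
g^{-1}dg\,(dg^{-1}dg)^k=(-1)^k(g^{-1}dg)^n,\qquad \tr(g\,dg^{-1})^n=-\tr(g^{-1}dg)^n.
\]
The limit is $\int\chi\,\ahat\wedge\Ch_\bullet^{\mathrm{dR}}(g)$. The factor $\chi$ can be dropped, because the top degree part of the form vanishes on the cylinder.
\end{proof}

\subsection{The Derivative}
\begin{proposition}\label{prop:der}
$\displaystyle I'(t)=\frac t{2\pi i}\int_0^\infty\Tr\big(\Gamma p\,T_se^{-t^2T_s^2}\big)\,ds$.
\end{proposition}

\begin{proof}
Fix $t$ and let $h(a)=ae^{-t^2a^2}$. Then $\partial_tf_t=h'/\sqrt\pi$, so $I'(t)=\mu(h')/\sqrt\pi$. Write $L=L_s$ and $E_\tau=e^{-\tau t^2L^2}$. Duhamel's formula $\partial_sE_1=-t^2\int_0^1E_\tau(Lp+pL)E_{1-\tau}\,d\tau$ gives
\begin{equation}\label{eq:comm}
p\,h'(L)-\partial_sh(L)=t^2\int_0^1\Big([L^2E_\tau,\,pE_{1-\tau}]+[LE_\tau,\,pLE_{1-\tau}]\Big)d\tau .
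\end{equation}
One of $\tau$ and $1-\tau$ is at least $\frac12$, so the integrand is uniformly smoothing and the identity holds for kernels.

Let $[K_1,K_2]$ be either commutator, and let $K_i(\xi)$ be obtained from $K_i$ by replacing $L$ with $L(\xi)$. We claim that
\begin{equation}\label{eq:defect}
\lim_{R\to\infty}\int_{x\le R}\tr[K_1,K_2](z,z)\,dz=\frac1{2\pi i}\int\Tr\big(\partial_\xi K_1(\xi)\,K_2(\xi)\big)\,d\xi,
\end{equation}
and that the integral on the left is $O(\tau^{-1/2})$, uniformly in $R\geq1$ and in bounded $s$.

Put $F(z,z')=\tr K_1(z,z')K_2(z',z)$. The contribution of $x(z),x(z')\le R$ cancels, so the integral on the left is
\[
\iint_{x(z)\le R<x(z')}\big(F(z,z')-F(z',z)\big)\,dz\,dz'.
\]
For $j\le2$, $0<\tau\le1$ and bounded $s$, we have the standard heat kernel bounds on a manifold of bounded geometry (cf. \cite{CGT82}),
\[
|L^jE_\tau(z,z')|\le C\tau^{-(m+j)/2}e^{-\dist(z,z')^2/C\tau}.
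\]
The integral of the right side over the above region is $O(\tau^{(1-j)/2})$. Use this for the factor $K_i$ with the smaller time, and bound the other by a constant. This gives the uniform estimate.

Now translate by $R$. By dominated convergence and the last assertion of Lemma \ref{lem:key}, the limit can be computed with the kernels of the cylinder. These depend on $x,x'$ only through $v=x-x'$, and we denote the resulting operators on $Y$ by $\kappa_i(v)$. The limit is $-\int v\Tr(\kappa_1(v)\kappa_2(-v))\,dv$, and Plancherel's formula gives \eqref{eq:defect}.

We evaluate the right side of \eqref{eq:defect}. An operator that anticommutes with $\Gamma$ has trace zero. Since $L(\xi)^2$ commutes with $\Gamma$ and $p$ anticommutes with it, the first commutator contributes nothing. For the second, $\partial_\xi K_1(\xi)=(\Gamma-2\tau t^2\xi L(\xi))E_\tau(\xi)$. By cyclicity of the trace on $Y$, the integrand is
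\[
\Tr\big(\Gamma pL(\xi)E_1(\xi)\big)-2\tau t^2\xi\Tr\big(pL(\xi)^2E_1(\xi)\big)=e^{-t^2\xi^2}\Tr\big(\Gamma p\,T_se^{-t^2T_s^2}\big).
\]
Integrate the diagonal trace of \eqref{eq:comm} over $x\le R$ and $0\le s\le S$, and let $R\to\infty$. We obtain
\[
\int_0^S\btr\big(p\,h'(L_s)\big)ds-\Big[\btr\,h(L_s)\Big]_{s=0}^{s=S}=\frac{t\sqrt\pi}{2\pi i}\int_0^S\Tr\big(\Gamma p\,T_se^{-t^2T_s^2}\big)ds .
\]
The bracket vanishes at $s=0$, because $h(L_0)=\sigma h(D)$. It tends to $0$ as $S\to\infty$ by Lemma \ref{lem:key}(2). The proposition follows.
\end{proof}

\section{The Odd APS Index Theorem}\label{sec:main}

This section takes place on the closed manifold $Y$, and $n=2k+1$ throughout.

\begin{lemma}\label{lem:conv}
The function $\sum_kk!\,|\eta_t^n(\mathbf g_n)|$ is integrable over $[\varepsilon,\infty)$ for every $\varepsilon>0$. The sum of its terms with $n\geq m$ is integrable over $(0,\infty)$. The same holds for $\bar{\mathbf g}_n$.
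\end{lemma}

\begin{proof}
Choose $\beta/2<\rho<\lambda$, and then $\epsilon$ with $\rho^2<(1-\epsilon)\lambda^2$. For all $t>0$ we have $\Tr e^{-(1-\epsilon)t^2A^2}\le Ct^{1-m}e^{-\rho^2t^2}$. From \eqref{eq:H2} and $k!/(2k+1)!\le4^{-k}/k!$ we get
\[
k!\,|\eta_t^n(\mathbf g_n)|\le C\,(k+1)\frac{(\beta t/2)^{2k}}{k!}\;t^{1-m}e^{-\rho^2t^2}.
\]
The sum over $k$ is at most $C(1+t^2)t^{1-m}e^{-(\rho^2-\beta^2/4)t^2}$, and the sum over $2k\geq m-1$ is bounded near $t=0$.
\end{proof}

\begin{lemma}\label{lem:expand}
$I'(t)=\frac12\big\langle\eta_t^\bullet,\ \Ch_\bullet(g)-\Ch_\bullet(g^{-1})\big\rangle$.
\end{lemma}

\begin{proof}
Put $G_\tau=e^{-\tau t^2T_s^2}$. By cyclicity, $\Tr(\Gamma pG_\tau pG_{1-\tau})$ changes sign under $\tau\mapsto1-\tau$, so its integral over $[0,1]$ is zero. Since $T_s=\sigma A+sp$ commutes with $G_\tau$, it follows that
\begin{align*}
\Tr(\Gamma p\,T_sG_1)&=\int_0^1\Tr(\Gamma p\,G_\tau\,\sigma A\,G_{1-\tau})\,d\tau\\
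&=e^{-t^2s^2}\sum_{n\ \mathrm{odd}}(-t^2s)^n\sum_{j=0}^n(-1)^{j+1}\langle\gamma p,\underbrace{W,\dots,W}_{j},A,\underbrace{W,\dots,W}_{n-j}\rangle_t .
\end{align*}
In the second line we expanded both heat operators by Duhamel's formula, and moved $\sigma$ past $p$ and $j$ copies of $W$. By \eqref{eq:blocks}, the inner sum equals $(-1)^kt^{-n}\theta^n_t(\mathbf g_n-\bar{\mathbf g}_n)$. The bound \eqref{eq:H2} allows termwise integration in $s$. Proposition \ref{prop:der} and \eqref{eq:gauss} then give
\[
I'(t)=\frac12\sum_kk!\,\frac{(-1)^{k+1}}{2\pi i}\,\theta^n_t(\mathbf g_n-\bar{\mathbf g}_n).\qedhere
\]
\end{proof}

\begin{lemma}\label{lem:sym}
$\displaystyle\lim_{\varepsilon\to0}\int_\varepsilon^\infty\big\langle\eta_t^\bullet,\ \Ch_\bullet(g)+\Ch_\bullet(g^{-1})\big\rangle\,dt=0$.
\end{lemma}

\begin{proof}
By Lemma \ref{lem:conv} it suffices to treat each degree separately. The normalized chain $\zeta=(1,g^{-1},g,\dots,g^{-1},g)$ of degree $n+1$ satisfies $B\zeta=0$ and $b\zeta=\mathbf g_n+\bar{\mathbf g}_n$. Since $A$ is invertible, $J_t^{n+1}(\zeta)\to0$ as $t\to\infty$ by \eqref{eq:H1}. So \eqref{eq:trans} gives
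\[
\int_\varepsilon^\infty\theta_t^n(\mathbf g_n+\bar{\mathbf g}_n)\,dt=J_\varepsilon^{n+1}(\zeta).
\]
By the even case of \eqref{eq:local}, this tends to a multiple of $\int_Y\ahat(Y)\wedge\tr(dg^{-1}dg)^{k+1}$, which is the integral of an exact form.
\end{proof}

\begin{theorem}\label{thm:main}
If $\bp D$ is invertible and $\|[\bp D,\bp g]\|<2\lambda$, then the limit \eqref{eq:pairing} exists and \eqref{eq:main} holds.
\end{theorem}

\begin{proof}
Propositions \ref{prop:sf} and \ref{prop:large} below show that $I(t)\to\sflow(D,g^{-1}Dg)$ as $t\to\infty$. Hence, by Lemmas \ref{lem:expand} and \ref{lem:sym}, as $\varepsilon\to0$,
\[
\int_\varepsilon^\infty\langle\eta_t^\bullet,\Ch_\bullet(g)\rangle\,dt=\int_\varepsilon^\infty I'(t)\,dt+o(1)=\sflow(D,g^{-1}Dg)-I(\varepsilon)+o(1).
\]
Now apply Proposition \ref{prop:small}.
\end{proof}

\section{Spectral Flow}\label{sec:sf}

Since $D$ may have a kernel, we use a symmetrized spectral flow. For a path $H$ of self-adjoint Fredholm operators and small $a>0$, put
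\[
\Sf(H)=\tfrac12\big(\sflow(H+a)+\sflow(H-a)\big).
\]
This is additive, invariant under homotopies with fixed endpoints, and satisfies $\Sf(-H)=-\Sf(H)$. It equals $\sflow(H)$ when the kernels at the two endpoints have the same dimension, as they do for the path $D_u$.

Fix $S$ such that $s^2-s\|W\|>\lambda^2$ for all $s\geq S$.

\begin{proposition}\label{prop:sf}
$\Sf(L_s)_{0\le s\le S}=\sflow(D,g^{-1}Dg)$.
\end{proposition}

\begin{proof}
For $0\le v\le\frac12$ and $0\le s\le S$, let
\[
M_{v,s}=\begin{pmatrix}D_v&s\\s&-D_{1-v}\end{pmatrix}.
\]
Its boundary operator anticommutes with $\Gamma$. By \eqref{eq:gap}, the square of that operator satisfies
\[
\begin{pmatrix}A_v^2+s^2&s(A_v-A_{1-v})\\s(A_v-A_{1-v})&A_{1-v}^2+s^2\end{pmatrix}\geq(\lambda-v\beta)^2+s^2-s(1-2v)\beta .
\]
The right side is positive, because $\lambda-v\beta>\frac12(1-2v)\beta$. So every $M_{v,s}$ is Fredholm, and the sum of $\Sf$ around the rectangle is zero. The four sides are as follows.
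\begin{itemize}
\item On $v=0$, the operator $M_{0,s}$ is conjugate to $L_s$ by $\operatorname{diag}(1,g)$.
\item On $s=0$, the two blocks contribute $\Sf(D_u)_{0\le u\le1/2}+\Sf(D_u)_{1/2\le u\le1}$, which is $\sflow(D,g^{-1}Dg)$.
\item On $v=\frac12$, the path anticommutes with $\left(\begin{smallmatrix}0&-1\\1&0\end{smallmatrix}\right)$. It is conjugate to its negative and contributes $0$.
\item On $s=S$, we have $M_{v,S}^2\geq S^2-S\|W\|>0$, so this side contributes $0$.
\end{itemize}
The first two contributions are therefore equal.
\end{proof}

\section{Large Time Limit}\label{sec:large}

\begin{proposition}\label{prop:large}
$\displaystyle\lim_{t\to\infty}I(t)=\Sf(L_s)_{0\le s\le S}$.
\end{proposition}

\begin{proof}
By \eqref{eq:square} we can choose $0<\delta<\lambda$ so that no $L_s$ has essential spectrum in $[-\delta,\delta]$, and $L_0$ has no nonzero spectrum there. For $s\geq S$, the operator $L_s$ has no spectrum at all in this interval.

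Let $h\in C_c^\infty(-\delta,\delta)$ be even, so that $h(L_s)$ has finite rank. Divide $[0,S]$ into intervals $[s_0,s_1]$ on each of which the spectrum in $[-\delta,\delta]$ is covered by finitely many analytic eigenvalue branches $\lambda_j(s)$, with orthonormal eigenvectors $\varphi_j(s)$ \cite[VII.3]{Kato}. Since $\lambda_j'=\langle p\varphi_j,\varphi_j\rangle$,
\[
\int_{s_0}^{s_1}\Tr\big(p\,h(L_s)\big)ds=\sum_j\int_{\lambda_j(s_0)}^{\lambda_j(s_1)}h(a)\,da=\int h(a)\,\sflow(L_s-a)_{s_0\le s\le s_1}\,da .
\]
Summing over the intervals gives $\mu(h)=\int h(a)\sflow(L_s-a)_{0\le s\le S}\,da$. For $0<|a|<\delta$ the path $L_s-a$ has invertible endpoints, so its spectral flow depends only on the sign of $a$. As $h$ is even,
\[
\mu(h)=\Sf(L_s)_{0\le s\le S}\int h(a)\,da .
\]
Take $h(a)=\phi(a/\delta)f_t(a)$. As $t\to\infty$, we have $\int h\to1$ and $f_t-h\to0$ in $\Sch$. The continuity of $\mu$ finishes the proof.
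\end{proof}

\end{document}
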